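\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{proposition}[prop]{Proposition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\BX}{{\bf X}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Possible Distributions of the Supremum Location]{The Possible Distributions of the Supremum Location for Self-similar Processes with Stationary Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every exponent $H>0$, we determine all the distributions that the location of the supremum over $[0,1]$ can have for a c\`adl\`ag $H$-self-similar process with stationary increments. The supremum need not be attained at a unique point. A probability density $f$ occurs if and only if $t(1-t)f(t)$ is concave and $f$ is unbounded. It occurs for a continuous process if and only if, in addition, $f$ is unbounded at both ends. The processes are constructed from interval fragmentations. We also give a necessary and sufficient condition for the process to be realizable with a finite $p$-th moment of its supremum norm. It follows that none of the basis densities in Shen's spectral-type representation can occur, and that Shen's entropy bound is optimal for every $H$ but is never attained.
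\end{abstract}

\maketitle

\section{Introduction}

Self-similar processes with stationary increments, or \textit{ss,si} processes, are the scaling limits of partial sums of stationary sequences, and they have been studied in this role since \cite{lamperti}. Fractional Brownian motions and strictly stable L\'evy processes are the best known members of the class. We refer to \cite{EM} for the general theory and to \cite{vervaat} for sample path properties.

This paper is concerned with the time at which such a process reaches its supremum over $[0,1]$. For non-monotone strictly stable L\'evy processes this time has a Beta distribution; see \cite{chaumont}. For fractional Brownian motion with $H<1/2$, the behavior of the path around it was recently described in \cite{monch}. Among the general results, Molchan and Khokhlov \cite{MK} showed that its density $f$ satisfies $f(t)\le f(s)\max\{s/t,(1-s)/(1-t)\}$. Shen \cite{shen} proved much more. When the supremum is attained at a unique point, $f$ is a mixture of explicit densities $f_v$, $0<v<1$, and hence $f(t)$ is at most the reciprocal of the entropy $-t\ln t-(1-t)\ln(1-t)$. Other symmetries and multidimensional time are treated in \cite{LSS} and \cite{AH}. For stationary processes, necessary conditions of this kind have been complemented by descriptions of the distributions which actually occur, in \cite{SS} and, for the periodic case, in \cite{SSW}. We are not aware of any such description for ss,si processes.

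Our aim is to give one. The representation of \cite{shen} is equivalent to the concavity of $t(1-t)f(t)$. We show that this condition is not sufficient, and that exactly one condition on $f$ is missing: unless it vanishes, $f$ must be unbounded. For continuous processes it must be unbounded at both ends. The exponent $H$ affects only the point masses at $0$ and $1$ (Theorem \ref{t:main}). It does affect the density once moments are required. If $H<1\le pH$, the process can be chosen with $E\sup_{[0,1]}|X|^p<\infty$ exactly when
$$
\int_0^1 (t(1-t))^{-pH}f(t)^{1-p}\,dt<\infty .
$$
Theorem \ref{t:moment} gives the answer for all pairs $(H,p)$.

The existence proofs use fragmentation theory. We borrow the tagged fragment and the cell description from Bertoin \cite{B01,B02,B17}, ordered interval fragmentations from Basdevant \cite{basdevant}, and height functions from Haas and Miermont \cite{HM}. The additional step is to produce from a height function a process on $\R$ with both symmetries. Its dislocation measure turns out to be the mixing measure of \cite{shen} divided by the entropy. The necessity of the integral condition develops an idea from persistence theory \cite{molchan,AGP}, which is to study increments of the expected supremum in the length of the interval.

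\section{Basic Settings}

Fix $H>0$. We call a real process $\BX=\{X(t)\}_{t\in\R}$ \textit{$H$-ss,si} if it has c\`adl\`ag paths and both $\{a^{-H}X(at)\}$ and $\{X(t+c)-X(c)\}$ are distributed as $\BX$, for all $a>0$ and $c\in\R$. Then $X(0)=0$, and there is almost surely no jump at any given time. Following \cite{shen}, we locate the supremum using the upper semicontinuous version $X'(t)=X(t-)\vee X(t)$. For $a<b$, put
$$
M[a,b]=\max_{a\le t\le b}X'(t),\qquad \tau[a,b]=\min\{t\in[a,b]:X'(t)=M[a,b]\}.
$$
Both are jointly measurable in $(\omega,a,b)$, and $\tau[a,b]$ is non-decreasing in $a$ and in $b$. Let $\tau_\BX=\tau[0,1]$, and let $F$ be its distribution function. By the two symmetries, $F$ is also the distribution function of $(\tau[a,b]-a)/(b-a)$. The process satisfies \textit{Assumption U} of \cite{shen} if $X'$ has almost surely only one maximizer in $[0,1]$. We do not impose this assumption unless we say so. The letters $c,C$ in estimates denote positive constants which may change from line to line.

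For $t,v\in(0,1)$, let
$$
\kappa(t,v)=\min\Big\{\frac vt,\frac{1-v}{1-t}\Big\},\qquad
\eta(v)=\int_0^1\kappa(t,v)\,dt=-v\ln v-(1-v)\ln(1-v).
$$
The basis densities of \cite{shen} are $f_v=\kappa(\cdot,v)/\eta(v)$. Their mixtures have a simple description.

\begin{lemma}\label{l:green}
Let $f\ge0$ be integrable on $(0,1)$. Then $t(1-t)f(t)$ is concave if and only if
\begin{equation}\label{e:rep}
f(t)=\int\kappa(t,v)\,m(dv)
\end{equation}
for a measure $m$ on $(0,1)$. In this case $m$ is unique, $\int\eta\,dm=\int_0^1f$, the function $tf(t)$ is non-decreasing, and $(1-t)f(t)$ is non-increasing. Moreover,
$$
f(0+)=\infty\iff m((0,\tfrac12))=\infty,\qquad f(1-)=\infty\iff m((\tfrac12,1))=\infty .
$$
\end{lemma}

\begin{proof}
If $g(t)=t(1-t)f(t)$ is concave, the integrability of $f$ forces $g(0+)=g(1-)=0$. Now $t(1-t)\kappa(t,v)=\min\{v(1-t),t(1-v)\}$ is the Green function of $(0,1)$, so (\ref{e:rep}) holds with $m=-g''$, and with no other measure. The converse, the value of $\int\eta\,dm$ and the monotonicity follow from the corresponding properties of $\kappa$. By monotone convergence, $f(0+)=\int(1-v)\,m(dv)$ and $f(1-)=\int v\,m(dv)$. Since $\int\min\{v,1-v\}\,m(dv)<\infty$, the last claim follows.
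\end{proof}

In particular, $f$ is unbounded exactly when $m$ is infinite. The monotonicity also gives
\begin{equation}\label{e:doubling}
f\ge\tfrac12f(\tfrac12),\qquad \tfrac12f(t)\le f(u)\le2f(t)\quad\text{for }t\le u\le\min\{2t,\tfrac12\},
\end{equation}
and the same inequalities hold for $f(1-\cdot)$.

\section{Supremum location of ss,si processes}

In this section $\BX$ is an arbitrary $H$-ss,si process. We begin with the representation of \cite{shen}, which was proved there by means of a point process. The following proof is different and allows ties.

\begin{proposition}\label{p:concave}
On $(0,1)$ the distribution of $\tau_\BX$ has a density $f$ such that $t(1-t)f(t)$ is concave.
\end{proposition}

\begin{proof}
For $a<b<c<d$,
\begin{equation}\label{e:three}
\{\tau[a,d]\in(b,c]\}=\{M[a,b]<M[b,c]\}\cap\{M[c,d]\le M[b,c]\}.
\end{equation}
The probability of this event is $K(a,c,d)-K(a,b,d)$, where $K(a,x,d)=F(t)$ with $t=(x-a)/(d-a)$. The indicator of the first event on the right is non-decreasing in $a$, and that of the second is non-increasing in $d$. So the mixed difference of their product in $(a,d)$ is non-positive. Taking expectations, we see that $\partial_a\partial_d\partial_xK\le0$ on $\{a<x<d\}$ in the sense of distributions. In the smooth coordinates $(a,t,d)$, the chain rule gives
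$$
\partial_a\partial_xK=-\frac{((1-t)F')'}{(d-a)^2},\qquad
\partial_d\partial_a\partial_xK=\frac{(t(1-t)F')''}{(d-a)^3}.
$$
Thus the distribution $t(1-t)F'$ has a non-positive second derivative on $(0,1)$, so it is a concave function.
\end{proof}

We always use this version of $f$. Next we identify the point masses. The last assertion below is a special case of a result in \cite{vervaat}.

\begin{proposition}\label{p:atoms}
Let $\Omega_0$ be the event that the path is non-increasing on $\R$, and $\Omega_1$ the event that it is strictly increasing on $\R$. For every $a<b$, up to null sets,
$$
\{\tau[a,b]=a\}=\Omega_0,\qquad\{\tau[a,b]=b\}=\Omega_1.
$$
If $H<1$, then $P(\Omega_1)=0$, and $X\equiv0$ almost surely on $\Omega_0$.
\end{proposition}

\begin{proof}
The events $\{\tau[a,b]=a\}$ decrease in $b$ and have equal probabilities. Each of them therefore agrees almost surely with $A(a)=\bigcap_n\{\tau[a,a+n]=a\}$. By the two symmetries, $\delta=P(A(s)\triangle A(t))$ is the same for all $s<t$. Hence
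$$
\delta=E\int_0^1|\one_{A(t+\varepsilon)}-\one_{A(t)}|\,dt\qquad\text{for all }\varepsilon>0.
$$
Translations are continuous in $L^1$, so letting $\varepsilon\to0$ gives $\delta=0$. Thus, almost surely on $A(a)$, the event $A(t)$ holds for all rational $t$, and the path is non-increasing. The inclusion $\Omega_0\subset A(a)$ is clear. The same argument applies to the events $\bigcap_n\{\tau[b-n,b]=b\}$, on which $X'(t)<X'(b)$ for all $t<b$, and gives the second identity.

Let $H<1$ and $\Omega'=\Omega_0\cup\Omega_1$. On $\Omega'$ we have $|X(n)|=\sum_{j=1}^n|X(j)-X(j-1)|$. Since $\Omega'$ is invariant under shifts,
$$
E[|X(1)|\wedge1;\Omega']\le E\big[(|X(n)|/n)\wedge1\big]=E\big[(n^{H-1}|X(1)|)\wedge1\big]\to0 .
$$
So $X(1)=0$ almost surely on $\Omega'$. By the symmetries, the same holds for the increments over all rational intervals.
\end{proof}

The next result gives the condition which the mixture representation does not detect. If the density is bounded at one end, the path must jump at its supremum, in a direction determined by that end.

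\begin{proposition}\label{p:jump}
The following hold almost surely on $\{0<\tau_\BX<1\}$.
\begin{enumerate}
\item If $f(0+)<\infty$, then $X(\tau_\BX)<X(\tau_\BX-)$.
\item If $f(1-)<\infty$, then $X(\tau_\BX)>X(\tau_\BX-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $\{0<\tau_\BX<1\}$ and write $s=\tau_\BX$. By Proposition \ref{p:atoms}, we may assume that $a<\tau[a,b]<b$ for all rational $a<b$.

(1) We first show that for rational $b$, the set $R_b=\{\tau[a,b]:a\in\mathbb Q,\ a<b\}$ is almost surely locally finite in $(-\infty,b)$. Fix rational $u<u'<b$, and divide $(u,u']$ into $n$ intervals $(x_{i-1},x_i]$ of length $\varepsilon=(u'-u)/n$. If $(x_{i-1},x_i]$ contains a point $r\in R_b$, then $X'(r)=M[r,b]$, and hence $\tau[x_{i-1},b]\in(x_{i-1},x_i]$. For large $n$, the latter event has probability at most
$$
\int_0^{\varepsilon/(b-u')}f(t)\,dt\le C/n .
$$
The expected number of intervals meeting $R_b$ is thus bounded in $n$. By Fatou's lemma, $R_b\cap(u,u']$ is finite.

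Let $b\in(s,1]$ be rational. As $a\downarrow s$ through the rationals, $\tau[a,b]$ can only decrease, so by local finiteness it is eventually equal to some $s_b\in(s,b)$. Since $\tau$ is the leftmost maximizer,
\begin{equation}\label{e:strict}
X'(t)<X'(s_b)\quad\text{for all }t\in(s,s_b).
\end{equation}
Letting $t\downarrow s$, we get $X(s)\le X'(s_b)\le X'(s)$. Suppose that $X(s)=X'(s)$. Then $X'(s_b)=X'(s)$ for every such $b$. But for $b\in(s,s_1)$ we have $s_b\in(s,s_1)$, and (\ref{e:strict}) gives $X'(s_b)<X'(s_1)$. This contradiction shows that $X(s)<X'(s)=X(s-)$.

(2) For rational $a$, let $L_a=\{\tau[a,b]:b\in\mathbb Q,\ b>a\}$. Take rational $u,u'$ with $a<u<u'$, and divide $(u,u']$ as before. If $(x_{i-1},x_i]$ meets $L_a$, then $\tau[a,x_i]\in(x_{i-1},x_i)$. This has probability at most $C/n$, because $f(1-)<\infty$. So $L_a$ is locally finite in $(a,\infty)$. As $b\uparrow s$ through the rationals, $\tau[0,b]$ is therefore eventually equal to some $s'\in(0,s)$. It follows that $X(s-)\le X'(s')<X'(s)$, and so $X(s-)<X(s)$.
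\end{proof}

\section{Processes with a given supremum location}

We now turn to existence. Until the end of Proposition \ref{p:exist}, $m$ is an infinite measure on $(0,1)$ with $\int\eta\,dm=1$, and $f$ is the probability density (\ref{e:rep}).

We use the homogeneous fragmentation in which every interval is cut at the relative position $v$ at rate $m(dv)$. It can be built as follows. A \textit{cell} born at time $s_0$ as a bounded open interval $J_0$ carries a Poisson process of points $(s,v)$ in $(s_0,\infty)\times(0,1)$, with intensity $ds\,m(dv)$. At time $s\ge s_0$ it occupies $(A_s,A_s+\ell_s)$, where
$$
\ell_s=|J_0|\prod_{(s',v):\,s'\le s}\max\{v,1-v\},\qquad
A_s=\inf J_0+\sum_{(s',v):\,s'\le s,\ v<1/2}v\,\ell_{s'-}.
$$
The product is positive, since $\int\min\{v,1-v\}\,m(dv)<\infty$. Each Poisson point $(s,v)$ is a \textit{cut} of $J=(A_{s-},A_{s-}+\ell_{s-})$ at $x=\inf J+v|J|$. It produces a left and a right open piece, $J^-$ and $J^+$. The cell keeps the longer piece, or the left one if $v=1/2$. The other piece is born as a new cell, with an independent Poisson process.

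Let $P_I$ be the law of the system started at time $0$ from a single cell $I$. Let $\G_s$ be the family of the intervals occupied at time $s$, which we call \textit{fragments}. They are disjoint, and each is contained in a fragment of any earlier time. A cut point belongs to no later fragment. The independence properties of Poisson processes give the \textit{branching property}: given the past at a fixed time $s$, the fragments $J\in\G_s$ evolve independently, with laws $P_J$. Applying Mecke's formula to each cell gives, for $\Psi\ge0$,
\begin{multline}\label{e:mecke}
E_I\sum_{\rm cuts}\Psi(s,J,v,\G^-,\G^+)\\
=E_I\int_0^\infty ds\sum_{J\in\G_s}\int m(dv)\,(E_{J^-}\otimes E_{J^+})\Psi(s,J,v,\cdot,\cdot),
\end{multline}
where $\G^\pm$ are the evolutions of the two pieces after the cut.

The next lemma is the tagged fragment formula of \cite{B01}, and we include its short proof. For $q>0$, let
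$$
\Phi(q)=\int\big(1-v^{1+q}-(1-v)^{1+q}\big)\,m(dv)\in(0,\infty).
$$
This is the Laplace exponent of a subordinator $\xi$ which jumps by $-\ln v$ at rate $v\,m(dv)$ and by $-\ln(1-v)$ at rate $(1-v)\,m(dv)$. Note that $E\xi_1=\int\eta\,dm=1$.

\begin{lemma}\label{l:tagged}
For $q>0$ and measurable $\psi\ge0$,
$$
E_I\sum_{J\in\G_s}|J|^{1+q}=|I|^{1+q}e^{-s\Phi(q)},\qquad
E_I\sum_{J\in\G_s}\psi(|J|)=E\big[e^{\xi_s}\psi(|I|e^{-\xi_s})\big].
$$
\end{lemma}

\begin{proof}
We may take $|I|=1$. Telescoping along each cell and summing over the generations gives
$$
\sum_{J\in\G_s}|J|^{1+q}=1-\sum_{\text{cuts up to time }s}|J|^{1+q}\big(1-v^{1+q}-(1-v)^{1+q}\big).
$$
Indeed, the cells of generation $n$ are born as disjoint intervals of length at most $2^{-n}$, so the remainder after $n$ generations is at most $2^{-nq}$. By (\ref{e:mecke}), the mean $u(s)$ of the left side solves $u(s)=1-\Phi(q)\int_0^su$. This proves the first formula. It says that $E_I\sum_{J\in\G_s}|J|\delta_{-\ln|J|}$ has the same Laplace transform as the law of $\xi_s$, which proves the second.
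\end{proof}

Define the \textit{height function} $h$, and a bound $\zeta$ for it, by
$$
h(t)=\int_0^\infty\sum_{J\in\G_s}|J|^H\one_J(t)\,ds\quad(t\in\R),\qquad
\zeta=\int_0^\infty\max_{J\in\G_s}|J|^H\,ds .
$$
Continuous height functions were constructed in \cite{HM} for ranked fragmentations, where the order of the pieces may be chosen. Here the order is prescribed by $m$, and the two sides must be treated separately.

\begin{lemma}\label{l:height}
For every $r>0$, we have $E_I\zeta^r=C_r|I|^{rH}$ with $C_r<\infty$. Almost surely, $h$ is positive on $I$, vanishes outside $I$, is lower semicontinuous, and has one-sided limits everywhere. It is right-continuous everywhere if $m((0,\frac12))=\infty$, and left-continuous everywhere if $m((\frac12,1))=\infty$.
\end{lemma}

\begin{proof}
For $r>\max\{1,1/H\}$, Lemma \ref{l:tagged} bounds the $L^r$ norm of $\max_{J\in\G_s}|J|^H$ by $|I|^He^{-s\Phi(rH-1)/r}$. Minkowski's inequality and scaling give the first claim. Every $t\in I$ stays in the initial cell for a positive time, so $h(t)>0$.

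Let $g_s=\sum_{J\in\G_s}|J|^H\one_J$. For each $\varepsilon>0$, only finitely many fragments in $\G_s$ are longer than $\varepsilon$. Hence $g_s(t+)$ exists and is at least $g_s(t)$, with equality unless $t$ is the left endpoint of a fragment in $\G_s$. By dominated convergence, $h(t+)=\int_0^\infty g_s(t+)\,ds\ge h(t)$ for all $t$.

Suppose that $m((0,\frac12))=\infty$. Almost surely, every cell has cuts with $v<1/2$ at a dense set of times after its birth. If $t$ is the left endpoint of $J\in\G_s$, the cell occupying $J$ therefore has cuts at times $s_j\downarrow s$, located at points $x_j>t$ with $x_j\to t$. So $t$ is not the left endpoint of a fragment at any time after $s$. Thus, for every $t$, we have $g_s(t+)=g_s(t)$ for all but at most one $s$, and $h(t+)=h(t)$. Left limits are treated in the same way.
\end{proof}

To obtain the two symmetries, we start the fragmentation from a long interval and average over its position and its scale. Define the $\sigma$-finite measures
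$$
N_n=\frac1n\int_{e^n}^{e^{2n}}\frac{dL}{L^2}\int_\R dy\;P_{(y,y+L)},\qquad n\ge1 .
$$
We continue to write $I$ for the initial interval. For a compact interval $W$,
\begin{equation}\label{e:mass}
1\ge N_n(W\subset I)=\frac1n\int_{e^n}^{e^{2n}}\frac{(L-|W|)^+}{L^2}\,dL\longrightarrow1 .
\end{equation}

\begin{lemma}\label{l:occupation}
There are uniformly bounded functions $w_n\ge0$ on $(0,\infty)$, converging pointwise to $1$, such that for all measurable $\phi\ge0$,
$$
N_n\Big[\int_0^\infty\sum_{J\in\G_s}\phi(J)\,ds\Big]=\int_0^\infty w_n(\ell)\frac{d\ell}{\ell^2}\int_\R\phi((y,y+\ell))\,dy .
$$
\end{lemma}

\begin{proof}
Let $\psi(\ell)=\int\phi((y,y+\ell))\,dy$ and $V(dz)=\int_0^\infty P(\xi_s\in dz)\,ds$. By translation invariance and Lemma \ref{l:tagged}, the left side equals
$$
\frac1n\int_{e^n}^{e^{2n}}\frac{dL}{L^2}\int e^z\psi(Le^{-z})\,V(dz).
$$
The substitution $\ell=Le^{-z}$ gives the formula, with $w_n(\ell)=n^{-1}V([n-\ln\ell,2n-\ln\ell])$. Since $E\xi_1=1$, the elementary renewal theorem gives $V([0,z])/z\to1$, so $w_n\to1$. By the strong Markov property, $w_n\le V([0,n])/n$, which is bounded.
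\end{proof}

For $W=[a,b]$ and a function $g$ with one-sided limits, let $\rho_W(g)$ be the c\`adl\`ag path $t\mapsto g(a+)-g(t+)$ on $W$. Let $Q_W^n$ be the image under $\rho_W(h)$ of the restriction of $N_n$ to $\{W\subset I\}$.

\begin{proposition}\label{p:exist}
There is an $H$-ss,si process $\BX^m$ such that, for every $W=[a,b]$, the measures $Q_W^n$ converge in total variation to the law of $\{X^m(t)-X^m(a)\}_{t\in W}$. It satisfies Assumption U, and $\tau_{\BX^m}$ has density $f$. If $f(0+)=f(1-)=\infty$, its paths are continuous.
\end{proposition}

\begin{proof}
We first write down the limit. Given $(x,\ell,v)$, set $J=(x-v\ell,x+(1-v)\ell)$. Let $h^-$ and $h^+$ be the height functions of independent fragmentations of the two components of $J\setminus\{x\}$, and let $K^W_{x,\ell,v}$ be the law of $\rho_W(h^-+h^+)$. Define
\begin{equation}\label{e:Q}
Q_W=\int_a^bdx\int_0^\infty\frac{d\ell}{\ell^2}\int m(dv)\,\one\{W\subset J\}\,K^W_{x,\ell,v}.
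\end{equation}
The measure $\ell^{-2}dx\,d\ell$ is invariant under $(x,\ell)\mapsto(\lambda x+y,\lambda\ell)$, and this map multiplies heights by $\lambda^H$. So $Q_{\lambda W+y}$ is obtained from $Q_W$ by the corresponding change of time and multiplication by $\lambda^H$. For $W=[0,1]$, the condition $W\subset J$ reads $\ell>1/\kappa(x,v)$. The marginal of $x$ in (\ref{e:Q}) is then
\begin{equation}\label{e:marginal}
\Big(\int\kappa(x,v)\,m(dv)\Big)dx=f(x)\,dx .
\end{equation}
In particular, every $Q_W$ is a probability measure.

Say that a cut of $J$ at $x$ \textit{splits} $W$ if $W\subset J$ and $a<x<b$. At most one cut splits $W$. If one does, then $h$ is equal on $J$ to a constant plus the sum of the height functions of the two pieces. By (\ref{e:mecke}) and Lemma \ref{l:occupation}, the part of $Q_W^n$ coming from the event that $W$ is split is given by (\ref{e:Q}) with the additional factor $w_n(\ell)$. By dominated convergence, this part tends to $Q_W$ in total variation. Since $Q^n_W$ has mass at most $1$, the mass of the remaining part tends to $0$. Hence $Q_W^n\to Q_W$ in total variation.

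If $W'\subset W$, then $N_n(W'\subset I,\ W\not\subset I)\to0$ by (\ref{e:mass}). Therefore the increments on $W'$ of a path with law $Q_W$ have law $Q_{W'}$. Kolmogorov's extension theorem, applied to the Skorokhod spaces over $[-j,j]$, gives a c\`adl\`ag process $\BX^m$ with $X^m(0)=0$ whose increments on each $W$ have law $Q_W$. The relation between $Q_W$ and $Q_{\lambda W+y}$ shows that it is $H$-ss,si.

Finally, take $W=[0,1]$ and $g=h^-+h^+$ in (\ref{e:Q}). As $m$ is infinite, Lemma \ref{l:height} shows that $g$ is lower semicontinuous and is either right-continuous everywhere or left-continuous everywhere. So $g(t)=g(t-)\wedge g(t+)$, and the upper semicontinuous version of the path is $g(0+)-g(t)$ on $(0,1]$. At $t=0$ it is almost surely $0$. Now $g(x)=0$, while $g>0$ on $[0,1]\setminus\{x\}$ and $g(0+)>0$. Hence $x$ is the only maximizer, and its law is (\ref{e:marginal}). The continuity statement follows from Lemmas \ref{l:green} and \ref{l:height}.
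\end{proof}

The point masses require monotone processes. We obtain them by the point process method of \cite{vervaat,OV}.

\begin{lemma}\label{l:monotone}
Let $H\ge1$ and $0<p<1/H$. There is an $H$-ss,si process with continuous, strictly increasing paths and $EX(1)^p<\infty$.
\end{lemma}

\begin{proof}
For $H=1$, take $X(t)=t$. For $H>1$, choose a self-similar Cantor set $\Gamma\subset[0,1]$ of dimension $\theta\in(0,1-pH)$. Let $\varphi$ be its Cantor function, extended by $0$ to the left and by $1$ to the right. Let $(y_i,\ell_i)$ be the points of a Poisson process with intensity $\ell^{-2}dy\,d\ell$, and set
$$
X(t)=\sum_i\ell_i^H\Big[\varphi\Big(\frac{t-y_i}{\ell_i}\Big)-\varphi\Big(\frac{-y_i}{\ell_i}\Big)\Big].
$$
The terms of $X(1)$ with $\ell_i\le1$ have total mean $\int_0^1\ell^{H-2}d\ell<\infty$. A term with $\ell_i=\ell>1$ vanishes unless $y_i+\ell\Gamma$ meets $[0,1]$, which confines $y_i$ to a set of measure at most $C\ell^\theta$. As $p<1$, the sum of these terms has $p$-th moment at most $C\int_1^\infty\ell^{pH+\theta-2}d\ell<\infty$. By translation invariance, the series converges at all integers. Its terms are continuous and non-decreasing, so it converges locally uniformly. The sum is strictly increasing, since every open interval contains some $[y_i,y_i+\ell_i]$. The two symmetries follow from the affine invariance of the intensity.
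\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $H>0$. A probability measure $\pi$ on $[0,1]$ is the distribution of $\tau_\BX$ for some $H$-ss,si process $\BX$ if and only if
$$
\pi(dt)=\pi_0\delta_0(dt)+\pi_1\delta_1(dt)+f(t)\,dt,
$$
where
\begin{enumerate}
\item[(i)] $t(1-t)f(t)$ is concave on $(0,1)$;
\item[(ii)] either $f\equiv0$ or $f$ is unbounded;
\item[(iii)] $\pi_1=0$ if $H<1$.
\end{enumerate}
For processes with continuous paths, the same holds with {\rm(ii)} replaced by
\begin{enumerate}
\item[(ii$'$)] either $f\equiv0$ or $f(0+)=f(1-)=\infty$.
\end{enumerate}
In both statements, requiring Assumption U amounts to replacing {\rm(iii)} by
\begin{enumerate}
\item[(iii$'$)] $\pi_0=\pi_1=0$ if $H<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p:concave} gives (i), and Proposition \ref{p:atoms} gives (iii) and (iii$'$). If $f\not\equiv0$, then $P(0<\tau_\BX<1)>0$. The two conclusions of Proposition \ref{p:jump} exclude each other, and each excludes continuity. This gives (ii) and (ii$'$).

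Conversely, let $m$ be given by Lemma \ref{l:green}, and put $\lambda=\int_0^1f$. With probability $\lambda$, use the process $\BX^{m/\lambda}$. If $H\ge1$, use the process of Lemma \ref{l:monotone} with probability $\pi_1$, and its negative with probability $\pi_0$. If $H<1$, use the zero process with probability $\pi_0$. A mixture of $H$-ss,si laws is $H$-ss,si, and by Proposition \ref{p:exist} this mixture has all the required properties.
\end{proof}

Thus the uniform distribution never occurs, and neither does any finite mixture of the densities $f_v$.

\begin{remark}
Under Assumption U, the distributions arising from time-reversible processes are exactly those in Theorem \ref{t:main} which are symmetric about $1/2$. Indeed, time reversal changes the law of $\tau_\BX$ into that of $1-\tau_\BX$. A symmetric law is therefore preserved when the process is mixed equally with its reversal.
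\end{remark}

\section{Supremum location of processes with finite moments}

We now ask which distributions remain when $\|X\|:=\sup_{0\le t\le1}|X(t)|$ must have a finite $p$-th moment. For $p>1$ and $f\not\equiv0$ satisfying (i), define
$$
\Lambda_p(f)=\int_0^1(t(1-t))^{-pH}f(t)^{1-p}\,dt .
$$
By (\ref{e:doubling}), $\Lambda_p(f)$ is finite if and only if
\begin{equation}\label{e:series}
\sum_{k\ge1}2^{k(pH-1)}f(2^{-k})^{1-p}<\infty\quad\text{and}\quad
\sum_{k\ge1}2^{k(pH-1)}f(1-2^{-k})^{1-p}<\infty .
\end{equation}

\begin{proposition}\label{p:necessary}
Let $H<1<p$. If $\BX$ is $H$-ss,si, $f\not\equiv0$ and $E\|X\|^p<\infty$, then $\Lambda_p(f)<\infty$.
\end{proposition}

\begin{proof}
Let $a<b<c<d$. If $M[b,c]$ is smaller than both $M[a,b]$ and $M[c,d]$, then neither event on the right of (\ref{e:three}) occurs. By inclusion and exclusion,
\begin{multline}\label{e:valley}
P\big(M[b,c]<M[a,b]\wedge M[c,d]\big)\\
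\le F\Big(\frac{b-a}{c-a}\Big)-F\Big(\frac{b-a}{d-a}\Big)+F\Big(\frac{c-a}{d-a}\Big)-F\Big(\frac{c-b}{d-b}\Big).
\end{multline}
For $T\ge2$, let $D(T)=M[0,T]-M[1,T]=(M[0,1]-M[1,T])^+$. This is non-increasing in $T$, and $D(2)\le2\|X\|$ almost surely. Take $T=2^k$ and $Y_k=D(T)-D(2T)\ge0$. Since $P(\tau_\BX>0)>0$, the number $\gamma=EM[0,1]$ is positive. By the two symmetries and $H<1$,
$$
EY_k=\gamma\big[T^H-(T-1)^H-(2T)^H+(2T-1)^H\big]\ge cT^{H-1}.
$$
If $Y_k>0$, then $M[1,T]<M[0,1]\wedge M[T,2T]$. So (\ref{e:valley}) and (\ref{e:doubling}) give
$$
P(Y_k>0)\le\int_{1/(2T)}^{1/T}f+\int_{(T-1)/(2T-1)}^{1/2}f\le CT^{-1}f(1/T).
$$
By H\"older's inequality,
$$
EY_k^p\ge(EY_k)^pP(Y_k>0)^{1-p}\ge c\,2^{k(pH-1)}f(2^{-k})^{1-p}.
$$
As $\sum_kY_k^p\le D(2)^p$, the first series in (\ref{e:series}) converges.

For the second series, use $D(T)=M[-T,0]-M[-T,-1]$. The mean of $Y_k$ is unchanged. Inequality (\ref{e:valley}) at the points $-2T,-T,-1,0$ gives
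$$
P(Y_k>0)\le\int_{1/2}^{T/(2T-1)}f+\int_{1-1/T}^{1-1/(2T)}f\le CT^{-1}f(1-1/T),
$$
and we conclude as before.
\end{proof}

For $H<1$, the process constructed in Section 4 has every moment that Proposition \ref{p:necessary} permits.

\begin{proposition}\label{p:sufficient}
Let $H<1<p$, and let $m$ and $f$ be as in Proposition \ref{p:exist}. If $\Lambda_p(f)<\infty$, then $E\|X^m\|^p<\infty$.
\end{proposition}

\begin{proof}
For $k\ge1$, let $\mathcal C_k$ be the set of open intervals with left endpoint in $[0,1)$ and length in $[2^k,2^{k+1})$. All these intervals contain the point $1$, so at any time at most one fragment belongs to $\mathcal C=\bigcup_k\mathcal C_k$. Put
$$
Z_0=\sup_{0\le t\le1}\int_0^\infty\sum_{J\in\G_s,\,|J|<2}|J|^H\one_J(t)\,ds,\qquad
Z_+=\int_0^\infty\sum_{J\in\G_s\cap\mathcal C}|J|^H\,ds .
$$
Define $Z_-$ like $Z_+$, using the intervals of length at least $2$ with right endpoint in $(0,1]$. Any other fragment of length at least $2$ either contains $[0,1]$ or misses it. So the oscillation of $h$ on $[0,1]$ is at most $Z_0+Z_++Z_-$. In view of the convergence in Proposition \ref{p:exist}, it suffices to bound the $p$-th moments of these three variables under $N_n$ restricted to $\{[0,1]\subset I\}$, uniformly in $n$. We shall use the identity
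\begin{equation}\label{e:power}
\Big(\int_0^\infty\phi\Big)^r=r\int_0^\infty\phi(s)\Big(\int_s^\infty\phi\Big)^{r-1}ds,\qquad\phi\ge0,\ r\ge1 .
\end{equation}

Choose $r\ge p$ with $rH>1$. Let $\zeta(J,s)$ be the variable $\zeta$ for the system descending from $J\in\G_s$. By (\ref{e:power}), $Z_0^r\le r\int_0^\infty\sum|J|^H\zeta(J,s)^{r-1}ds$, where the sum is over the $J\in\G_s$ which meet $[0,1]$ and have $|J|<2$. The branching property and Lemmas \ref{l:height} and \ref{l:occupation} give
$$
N_n[Z_0^r]\le C\int_0^2\ell^{rH-2}(1+\ell)\,d\ell<\infty .
$$
Together with (\ref{e:mass}), this is the required bound for $Z_0$.

Next, let $T_k$ be the total time during which some fragment belongs to $\mathcal C_k$. Consider a cut of an interval $J\in\mathcal C_k$ at a point $x$. If $x\le1$, mark the left piece. It lies in $[0,1]$ and has length at least $2^kv$. If $x>1$, mark the right piece. It lies in $[1,1+2^{k+1}]$ and has length at least $2^k(1-v)$. The marked pieces are disjoint, since a later interval containing $1$ must lie in the unmarked piece. Hence the sum of $\min\{2^kv,1-v\}$ over all these cuts is at most $1+2=3$. Also, $\kappa(2^{-k},v)\le2\min\{2^kv,1-v\}$. So (\ref{e:mecke}) yields
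$$
E_IT_k\le 6/f(2^{-k})\qquad\text{for every }I .
$$
By (\ref{e:power}) and the branching property, $E_IT_k^j\le j\,E_IT_k\cdot\sup_JE_JT_k^{j-1}$. As in Kac's moment formula, it follows that $E_IT_k^j\le j!\,(6/f(2^{-k}))^j$ for all integers $j\ge1$.

Put $a_j=2^{jH}/f(2^{-j})$ and $S_k=a_1+\dots+a_k$. Starting from $J\in\mathcal C_k$, we have $Z_+\le\sum_{j\le k}2^{(j+1)H}T_j$. Minkowski's inequality with an integer exponent larger than $p-1$ then gives $E_JZ_+^{p-1}\le CS_k^{p-1}$. Lemma \ref{l:occupation} gives $N_n[T_k]\le C2^{-k}$. Using (\ref{e:power}) and the branching property once more,
$$
N_n[Z_+^p]=p\,N_n\Big[\int_0^\infty\sum_{J\in\G_s\cap\mathcal C}|J|^HE_JZ_+^{p-1}\,ds\Big]\le C\sum_k2^{k(H-1)}S_k^{p-1}.
$$
Choose $\delta>0$ with $\delta(p-1)<1-H$. Since $S_k\le C\max_{j\le k}2^{\delta(k-j)}a_j$, the last sum is at most
\begin{align*}
C\sum_ja_j^{p-1}\sum_{k\ge j}2^{k(H-1)+\delta(p-1)(k-j)}
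&\le C\sum_j2^{j(H-1)}a_j^{p-1}\\
&=C\sum_j2^{j(pH-1)}f(2^{-j})^{1-p}.
\end{align*}
This is finite by (\ref{e:series}). Exchanging left and right bounds $N_n[Z_-^p]$ by the second series in (\ref{e:series}).
\end{proof}

\begin{theorem}\label{t:moment}
Let $H,p>0$, and let $\pi$ satisfy {\rm(i)--(iii)} with $f\not\equiv0$. There is an $H$-ss,si process with $\tau_\BX\sim\pi$ and $E\|X\|^p<\infty$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $pH<1$;
\item[(b)] $H<1\le pH$ and $\Lambda_p(f)<\infty$.
\end{enumerate}
The process can in addition be taken continuous if {\rm(ii$'$)} holds, and satisfying Assumption U if {\rm(iii$'$)} holds. Except possibly when $H<1$ and $pH=1$, the same criterion applies with $E|X(1)|^p$ in place of $E\|X\|^p$.
\end{theorem}

\begin{proof}
Suppose first that $H<1\le pH$. The criterion follows from Propositions \ref{p:necessary} and \ref{p:sufficient}, using the mixture in the proof of Theorem \ref{t:main}. If $pH>1$, dyadic chaining gives
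$$
(E\|X\|^p)^{1/p}\le\sum_{n\ge0}2^{n(1/p-H)}(E|X(1)|^p)^{1/p},
$$
so the two moment conditions are equivalent.

Suppose next that $H\ge1$, $pH\ge1$ and $E|X(1)|^p<\infty$. It is well known that $\BX$ is then degenerate (see \cite{EM}), and we recall why. If $H=1$, then $X(n)/n$ converges by the ergodic theorem. For an integer $j\ge1$, the variable $(X(jn)-jX(n))/n$ thus tends to $0$, while it has the law of $X(j)-jX(1)$. By scaling, $X(t)=tX(1)$ for $t\ge0$. If $H>1$, put $r=1/H\le p$. Truncating the unit increments at a level $R$ gives
$$
E|X(1)|^r=n^{-1}E|X(n)|^r\le n^{r-1}R^r+E\big[|X(1)|^r;|X(1)|>R\big].
$$
Letting $n\to\infty$ and then $R\to\infty$, we get $X\equiv0$. In both cases $f\equiv0$, which was excluded.

Finally, suppose that $pH<1$, and write $\bar v=\min\{v,1-v\}$. For any measure $m$ as in Proposition \ref{p:exist}, formula (\ref{e:Q}) and Lemma \ref{l:height} give
\begin{equation}\label{e:small}
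E\|X^m\|^p\le C\int m(dv)\int_0^\infty\ell^{pH-2}\min\{1,\bar v\ell\}\,d\ell\le C\int\bar v^{\,1-pH}m(dv),
\end{equation}
because the set of $x\in(0,1)$ for which $[0,1]\subset J$ has measure at most $\min\{1,\bar v\ell\}$.

Now let $m$ be the measure corresponding to $\pi$. We split it into parts for which the last integral converges. If $m((0,\frac12))=\infty$, choose disjoint intervals $B_j\subset(0,2^{-j})$, $j\ge1$, with $1\le m(B_j)<\infty$, and form $\sum_jm|_{B_j}/m(B_j)$. Do the same near $1$ if $m((\frac12,1))=\infty$, and let $m_*\le m$ be the sum of the measures obtained. Partition $(0,1)$ into sets $U_1,U_2,\dots$, each bounded away from $0$ and $1$, and put
$$
m_i=2^{-i}m_*+(m-m_*)|_{U_i},\qquad\lambda_i=\int\eta\,dm_i .
$$
Then $m=\sum_im_i$. Each $m_i$ is infinite near the same endpoints as $m$, and integrates $\bar v^{\,1-pH}$. By (\ref{e:small}), there is $\varepsilon_i>0$ such that $E\|\varepsilon_iX^{m_i/\lambda_i}\|^p\le1$. Use the process $\varepsilon_i\BX^{m_i/\lambda_i}$ with probability $\lambda_i$, and produce the point masses as in Theorem \ref{t:main}, taking the present $p$ in Lemma \ref{l:monotone}. Multiplication by $\varepsilon_i$ does not move the supremum, so this mixture has the required properties.
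\end{proof}

We have not determined whether $E\|X\|^p$ can be replaced by $E|X(1)|^p$ in the borderline case $H<1$, $pH=1$. The distinction disappears when all moments are required.

\begin{corollary}\label{c:all}
Let $H<1$. A probability density $f$ satisfying {\rm(i)} is the density of $\tau_\BX$ for an $H$-ss,si process with finite moments of all orders if and only if
$$
\inf_{0<t<1}(t(1-t))^{H-\varepsilon}f(t)>0\qquad\text{for every }\varepsilon>0 .
$$
The process can then be taken continuous and satisfying Assumption U.
\end{corollary}

\begin{proof}
If all moments are finite, the terms in (\ref{e:series}) are bounded for every large $p$. With (\ref{e:doubling}), this gives $f(t)\ge c\,(t(1-t))^{-(pH-1)/(p-1)}$, and $(pH-1)/(p-1)\to H$ as $p\to\infty$. Conversely, the condition implies (ii$'$). For each $p>1$ it also gives $\Lambda_p(f)\le C\int_0^1(t(1-t))^{-H-\varepsilon(p-1)}dt$, which is finite for small $\varepsilon$. So Proposition \ref{p:sufficient} applies to $\BX^m$ for all $p>1$.
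\end{proof}

The Beta distributions illustrate all these conditions. Strictly stable L\'evy processes yield only those whose parameters sum to $1$.

\begin{corollary}\label{c:beta}
Let $H,a,b>0$. The distribution $Beta(a,b)$ is the law of $\tau_\BX$ for
\begin{enumerate}
\item some $H$-ss,si process if and only if $a,b\le1$ and $(a,b)\ne(1,1)$;
\item a continuous one if and only if $a,b<1$;
\item one with $E\|X\|^p<\infty$, where $H<1\le pH$, if and only if $a,b<\frac{p(1-H)}{p-1}$;
\item one with all moments finite, where $H<1$, if and only if $a,b\le1-H$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $t^a(1-t)^b$ is concave exactly when $a,b\le1$. It remains to substitute the density in Theorems \ref{t:main} and \ref{t:moment} and in Corollary \ref{c:all}.
\end{proof}

Our last result shows that the entropy bound of \cite{shen} cannot be lowered at any point, for any exponent.

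\begin{corollary}
Fix $H>0$ and $t\in(0,1)$. Every $H$-ss,si process satisfies
$$
f(t)<\big(-t\ln t-(1-t)\ln(1-t)\big)^{-1},
$$
and the right side is the supremum of $f(t)$ over these processes. The supremum is unchanged if we require continuous paths, Assumption U and, when $H<1$, finite moments of all orders.
\end{corollary}

\begin{proof}
By strict concavity, $\eta(v)/v$ is strictly decreasing and $\eta(v)/(1-v)$ is strictly increasing. So $f_v(t)\le1/\eta(t)$, with equality only for $v=t$. Hence $f(t)=\int f_v(t)\eta(v)\,m(dv)\le1/\eta(t)$. Equality would force $f=f_t$, which violates (ii).

For the second part, let $\beta$ be the $Beta(a,a)$ density, with $a=1-H$ if $H<1$ and $a=1/2$ otherwise. By Theorem \ref{t:main} and Corollary \ref{c:all}, for every $\varepsilon\in(0,1)$ the density $(1-\varepsilon)f_t+\varepsilon\beta$ arises from a process with all the stated properties. Its value at $t$ tends to $1/\eta(t)$ as $\varepsilon\to0$.
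\end{proof}

\end{document}
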